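\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\pol}{pol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ultimate periodicity of $b$-recognisable sets:\\
a polynomial procedure without determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

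\begin{document}
\maketitle

\begin{abstract}
Marsault and Sakarovitch decide in quasilinear time whether a deterministic
automaton, reading numbers in base~$b$, accepts an ultimately periodic set.
They ask whether determinism can be dispensed with.

We give a cubic procedure for unambiguous automata. We then treat every
dimension~$d$: whether an unambiguous automaton accepts a Presburger definable
subset of~$\N^d$ is decidable in time polynomial in its size and in the
number~$b^d$ of digit vectors. With one-sided randomisation, the time is
polynomial in~$d$ as well.

These last two bounds hold for a more general problem, that of deciding whether
the series in $d$ variables computed by an automaton with rational weights is
a rational function.
\end{abstract}

\section{Introduction}

Let $b\geq2$ be an integer and $A_b=\{0,1,\ldots,b-1\}$. A set of natural
numbers is \emph{$b$-recognisable} when the base-$b$ representations of its
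elements are accepted by a finite automaton. By Cobham's
theorem~\cite{Cob}, the sets that have this property in every base are exactly
the \emph{ultimately periodic} (UP) ones. Honkala~\cite{Hon} proved that one
can decide whether a given $b$-recognisable set is UP. For a deterministic
automaton (DFA), this can be done very quickly.

\begin{theorem}[Marsault and Sakarovitch~\cite{MS}; see also~\cite{Mar}]
\label{t.ms}
Let $b$ be fixed. Whether an $n$-state DFA that reads the least significant
digit first accepts a UP set is decidable in time $O(n\log n)$, and in time
$O(n)$ if the DFA is minimal.
\end{theorem}

Boigelot, Mainz, Marsault and Rigo~\cite{BMMR} obtained the bound $O(n\log n)$
for the opposite order of digits, by a different method. Both methods describe
the graph of the minimal DFA. The question of nondeterministic automata is
raised at the end of~\cite{MS}, where it is observed that the relevant features
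of the graph do not survive determinisation.

Some restriction on nondeterminism is needed for an efficient procedure, since
the problem is at least as hard as universality (Remark~\ref{r.hard}). The
classical restriction under which universality becomes tractable~\cite{SH} is
\emph{unambiguity}: each word labels at most one accepting path. Unambiguous
automata include the DFA's for both orders of digits, and may be exponentially
smaller than DFA's~\cite{Leu}. Applying Theorem~\ref{t.ms} to them thus takes
exponential time. Our first result is the following.

\begin{theorem}\label{t.one}
Let $b$ be fixed. Whether an $n$-state unambiguous automaton over~$A_b$ accepts
a UP set is decidable with $O(n^3)$ arithmetic operations in~$\Q$.
\end{theorem}

In~$\N^d$, the part of UP sets is played by the \emph{Presburger sets}, those
definable in first-order logic over $\langle\N,+\rangle$. Muchnik~\cite{Muc}
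showed that the corresponding problem is decidable, and Leroux made it
tractable for deterministic automata.

\begin{theorem}[Leroux~\cite{Ler}]\label{t.ler}
Whether a DFA that reads the least significant digit first accepts a Presburger
subset of~$\N^d$ is decidable in polynomial time.
\end{theorem}

Our main result removes determinism, and with it the dependence on the order
of digits, in all dimensions. The base and the dimension are part of the input.

\begin{theorem}\label{t.main}
Whether an unambiguous automaton~$\Ac$ accepts a Presburger subset of~$\N^d$ is
decidable:
\begin{itemize}
\item[(i)] deterministically, in time polynomial in the size of~$\Ac$ and
in~$b^d$;
\item[(ii)] in time polynomial in the size of~$\Ac$, in~$b$ and in~$d$, by a
randomised algorithm that accepts every positive instance and rejects every
negative one with probability at least~$1/2$.
\end{itemize}
For each fixed~$k$, the same holds for automata in which every word labels at
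most~$k$ accepting paths.
\end{theorem}

As $b^d$ is the size of the alphabet~$A_b^d$, bound~(i) is polynomial in the size
of a transition table over that alphabet. Bound~(ii) applies to the more
compact encoding used by Leroux, in which a digit vector is read one component
at a time.

Unambiguity is used only to view~$\Ac$ as an automaton with weights in~$\Q$.
Such a \emph{$\Q$-automaton} computes a function $f\colon\N^d\to\Q$, hence a
series $F=\sum_u f(u)x^u$ in $d$ variables. A $b$-recognisable set is
Presburger exactly when its series is a rational function
(Proposition~\ref{p.pres}). Theorem~\ref{t.main} then comes from two results.
The first relies on a condition on the rank of one matrix of polynomial size,
which we call the \emph{rank criterion}.

\begin{theorem}\label{t.crit}
The series of a $\Q$-automaton is a rational function if, and only if, the
automaton satisfies the rank criterion.
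\end{theorem}

\begin{theorem}\label{t.rat}
Whether the series of a $\Q$-automaton is a rational function is decidable
within the bounds (i) and~(ii) of Theorem~\ref{t.main}.
\end{theorem}

For $d=1$, the functions computed by $\Q$-automata are the $b$-regular
sequences of Allouche and Shallit~\cite{AS}, and rationality is known to be
decidable from a Mahler equation for~$F$. Bell and Coons~\cite{BC} test the
rank of a Hankel matrix, and Chyzak, Dreyfus, Dumas and Mezzarobba~\cite{CDDM}
compute all rational solutions. However, the degree of the equation may be
exponential in the number of states, and so may the degree of~$F$ itself. Our
criterion is also a Hankel test. It has polynomial size because it is applied
to a space of series derived from~$F$, the \emph{core}, for which we prove a
polynomial degree bound in any number of variables.

\medskip

Section~\ref{s.core} defines the core and settles dimension~1.
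Section~\ref{s.crit} studies the poles of a core made of rational functions
and establishes the rank criterion. Section~\ref{s.alg} gives the two
algorithms.

\section{The core of an automaton}\label{s.core}

\subsection{Preliminaries}

\subsubsection{On numbers and series}

The \emph{value} of a word $\sigma=a_0a_1\cdots a_{j-1}$ over~$A_b^d$ is
$\overline{\sigma}=\sum_i b^ia_i\in\N^d$. For $u\in\N^d$, we write
$|u|=u_1+\cdots+u_d$ and $x^u=x_1^{u_1}\cdots x_d^{u_d}$; the vector~$u$ is
\emph{primitive} if its coordinates have gcd~1. For an integer~$N$, we write
$x^N=(x_1^N,\ldots,x_d^N)$.

We identify a function $g\colon\N^d\to\Q$ with the series $G=\sum_u g(u)x^u$.
This series is \emph{rational} if its product with some non-zero polynomial is
a polynomial. It is classical that its reduced denominator then has a non-zero
constant term.

For $r\in\{0,\ldots,N-1\}^d$, the \emph{section} $\Lambda_{N,r}G$ is the
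function $u\mapsto g(Nu+r)$. We have
\begin{align}
G(x)&=\sum_r x^r\,(\Lambda_{N,r}G)(x^N),\label{q.sum}\\
x^r\,(\Lambda_{N,r}G)(x^N)&=N^{-d}\sum_{\omega}\omega^{-r}\,G(\omega x),
\label{q.ave}
\end{align}
where $\omega$ ranges over the $d$-tuples of $N$-th roots of unity. Hence, for
any~$N$, the series~$G$ is rational if, and only if, all the $\Lambda_{N,r}G$
are. If $U$ is a vector space of series, $\Lambda_NU$ denotes the span of all
$\Lambda_{N,r}G$ with $G\in U$. Note that
$\Lambda_{N'}\Lambda_NU=\Lambda_{NN'}U$.

\subsubsection{On automata}

A \emph{$\Q$-automaton} with $n$ states consists of a row vector
$\lambda\in\Q^n$, a matrix $\mu(c)\in\Q^{n\times n}$ for each $c\in A_b$, and a
column vector $\nu\in\Q^n$. Its size is the bit length of these data. A digit
vector $a=(c_1,\ldots,c_d)$ is read one component at a time:
$\mu(a)=\mu(c_1)\cdots\mu(c_d)$. We extend $\mu$ multiplicatively to words
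over~$A_b^d$; the \emph{weight} of a word~$\sigma$ is $\lambda\mu(\sigma)\nu$.

An automaton whose transitions carry whole digit vectors is put in this form by
subdividing each transition into $d$ transitions. One that reads the most
significant digit first is simply transposed. Both operations preserve
unambiguity.

As in~\cite{Mar,BMMR}, automata work \emph{by value}: we assume that the weight
of~$\sigma$ depends only on~$\overline{\sigma}$. It is written
$f(\overline{\sigma})$, and $F=\sum_u f(u)x^u$ is \emph{the series of the
automaton}. (An unambiguous automaton that accepts only shortest
representations remains unambiguous when it is made to accept trailing zeroes.)

Given weights~$0$ and~$1$, an ordinary automaton counts its accepting paths.
If it is unambiguous, $f$ is therefore the characteristic function of the
accepted set. Suppose more generally that each word~$\sigma$ labels
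$\kappa(\sigma)\leq k$ accepting paths. The characteristic function is then
$1-\prod_{j=1}^k(1-\kappa/j)$, and $\kappa^j$ is computed by the $j$-th tensor
power of the automaton. For fixed~$k$, we obtain in polynomial time a
$\Q$-automaton for the characteristic function. Counting paths in this way
goes back to Stearns and Hunt~\cite{SH}.

\subsection{Definition of the core}

Let $(\lambda,\mu,\nu)$ be a $\Q$-automaton with $n$ states and series~$F$. Let
$Y_j$ be the span of the rows $\lambda\mu(\sigma)$, for the words~$\sigma$
over~$A_b^d$ of length at least~$j$. Then
$Y_{j+1}=\sum_aY_j\,\mu(a)\subseteq Y_j$, so that $Y_j=Y_n$ for all $j\geq n$.
For $\rho\in Y_0$, the automaton $(\rho,\mu,\nu)$ also works by value. Its
series is denoted by~$[\rho]$, and $\Lambda_{b,a}[\rho]=[\rho\mu(a)]$.

\begin{definition}
The \emph{core} of the automaton is the space $K=\{[\rho]\mid\rho\in Y_n\}$.
\end{definition}

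For any $j_0\geq n$, the core is spanned by the sections $\Lambda_{b^j,r}F$
with $j\geq j_0$. In particular, $F$ is rational if, and only if, all elements
of~$K$ are. Moreover,
\begin{equation}\label{q.core}
\Lambda_bK=K.
\end{equation}

Let $R$ be a matrix whose rows $\rho_1,\ldots,\rho_s$ form a basis of~$Y_n$, and
let $R'$ be a right inverse of~$R$. Both are computed in time polynomial in the
size of the automaton and in~$d$. Indeed, one passes from a space~$Y$ to
$\sum_aY\mu(a)$ in $d$ steps of $b$ digits each, extracting a basis from the
images at each step; $n$ such passages give~$Y_0$, and $n$ more give~$Y_n$.

Let $\bF$ be the column of the series $F_i=[\rho_i]$. By~\eqref{q.sum},
\begin{equation}\label{q.mahler}
\bF(x)=M(x)\,\bF(x^b),\quad\text{where}\quad
M(x)=R\,\Bigl(\sum_{c\in A_b}\mu(c)x_1^c\Bigr)\cdots
\Bigl(\sum_{c\in A_b}\mu(c)x_d^c\Bigr)R'.
\end{equation}
By iteration, $\bF(x)=M_N(x)\bF(x^N)$ for every power~$N$ of~$b$, where $M_N$ is
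a polynomial matrix of degree less than~$N$ in each variable.

\subsection{Recognition of UP sets}

In this subsection, $d=1$ and $f$ is the characteristic function of a
set~$X$. Let $S$ be the shift, $(Sg)(u)=g(u+1)$, and let $\delta$ be the
characteristic function of~$\{0\}$.

\begin{proposition}\label{p.shift}
The set~$X$ is UP if, and only if, $SK\subseteq K+\Q\delta$.
\end{proposition}

\begin{proof}
Suppose that the inclusion holds. As $S\delta=0$, the space $K+\Q\delta$ is
stable under~$S$. Having finite dimension, it contains finitely many sequences
with values in $\{0,1\}$. Each section $\Lambda_{b^n,r}f$ thus has finitely many
shifts, and is UP. Hence so is~$f$.

Conversely, suppose that $X$ is UP, and let $p$ be the largest divisor of its
period that is coprime with~$b$. For large~$j$, each $\Lambda_{b^j,r}f$ has
period~$p$ on the positive integers. Hence $K\subseteq E\oplus\Q\delta$, where
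$E$ is the space of sequences of period~$p$. Let $K'$ be the projection of~$K$
on~$E$. The spaces $K$, $E$ and $\Q\delta$ are stable under the operators
$\Lambda_{b,a}$, and therefore so is~$K'$. Since $b$ is invertible modulo~$p$,
the operator $\Lambda_{b,0}$ is a bijection of~$E$, hence of~$K'$. On~$E$ we have
$S=\Lambda_{b,0}^{-1}\Lambda_{b,1}$, so $SK'\subseteq K'$. Finally,
$K'+\Q\delta=K+\Q\delta$.
\end{proof}

The identity $S=\Lambda_{b,0}^{-1}\Lambda_{b,1}$ is the linear counterpart of
the letter $g=10^{-1}$ introduced in~\cite{MS} for Pascal automata.

\begin{example}
Let $b=2$. For the multiples of~3, the core is the space of sequences of
period~3, which is stable under~$S$. For the powers of~2, it is spanned by~$f$
and~$\delta$, and does not contain~$Sf$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t.one}]
The smallest space that contains a given vector and is stable under $b$ given
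matrices of size~$O(n)$ is computed with $O(n^3)$ operations by Gaussian
elimination (\textit{cf.}~\cite{Sak}). We may thus restrict the automaton
to~$Y_0$, and assume that $Y_0=\Q^n$.

The annihilator~$Z$ of~$Y_n$ is then the set of columns killed by $\mu(\sigma)$
for all long enough~$\sigma$. It is the smallest subspace that contains every
column~$\eta$ of which it contains all the images $\mu(c)\eta$. To compute it,
insert vectors of~$\Q^{bn}$ one by one in a Gaussian elimination, starting with
the $n$ columns of the matrix obtained by stacking the~$\mu(c)$. Whenever an
inserted vector depends on the earlier ones, the first $n$ coefficients of the
relation form a column~$\eta$. Record~$\eta$, and queue for insertion the $b$
vectors that have~$\eta$ in one block and zeroes elsewhere.

By induction, the recorded columns belong to~$Z$ and are independent: the
queued vectors are independent, so a relation is determined by its first $n$
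coefficients. When the queue is empty, the span of the recorded columns has
the closure property that defines~$Z$, so it equals~$Z$. There are at most
$(b+1)n$ insertions, each of cost~$O(n^2)$. This gives~$Y_n$.

Let now $g_1,\ldots,g_n$ be the series of the unit rows. We have
$\Lambda_{b,c}S=\Lambda_{b,c+1}$ for $c<b-1$, and
$\Lambda_{b,b-1}S=S\Lambda_{b,0}$. The sections thus act by explicit matrices on
the family of the $2n+1$ sequences $g_i$, $Sg_i$,~$\delta$. The linear
relations in this family form the annihilator of the smallest space that is
stable under these matrices and contains the column of values at~$0$. Once
they are known, the inclusion of Proposition~\ref{p.shift} is a rank
computation.
\end{proof}

\begin{remark}\label{r.hard}
A routine encoding reduces universality to our problem. Let an automaton accept
$L\subseteq\{0,1\}^*$, let $h$ be the morphism $c\mapsto0c$, and let
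$W=10^*10^*$. The union of $h(L)W$ and of the complement of $h(\{0,1\}^*)W$
in~$A_b^*$ is accepted by value by an automaton of linear size, which is
unambiguous if the given one is. If $L$ is universal, the accepted set is~$\N$.
If $\sigma\notin L$, its section along the word $h(\sigma)1$ is the complement
of the set of powers of~$b$, so it is not UP.

Any improvement of Theorem~\ref{t.one} would thus carry over to the
universality of unambiguous automata. For arbitrary automata, universality is
PSPACE-hard~\cite{MSt}, so Theorem~\ref{t.main}(i) does not extend to them
unless $\mathrm{P}=\mathrm{PSPACE}$.
\end{remark}

\section{The rank criterion}\label{s.crit}

Proposition~\ref{p.shift} has no direct analogue for $d\geq2$: the core of the
diagonal of~$\N^2$ has dimension~1, while its shifts span a space of infinite
dimension. We look instead for a recurrence between homogeneous components.
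Let $F_{i,m}$ be the component of degree~$m$ of~$F_i$, so that
$F_i(ty)=\sum_mF_{i,m}(y)\,t^m$ for $y=(y_1,\ldots,y_d)$. Let
\[
\Delta=nb^2d\qquad\text{and}\qquad T=(b+2)\Delta.
\]

\begin{definition}[The rank criterion]
Let $\Hc(y)$ be the matrix with a row for each pair $(i,m)$ such that
$1\leq i\leq s$ and $\Delta<m\leq T$, a column for each
$j\in\{0,\ldots,\Delta\}$, and entries $F_{i,m-j}(y)$. The automaton satisfies
the \emph{rank criterion} if the columns of $\Hc(y)$ are linearly dependent
over the field~$\Q(y)$.
\end{definition}

The kernel of~$\Hc(y)$ is identified with the set of polynomials $q(t)$ of
degree at most~$\Delta$ such that
\begin{equation}\label{q.pade}
q(t)\,\bF(ty)=\bh(t)+O(t^{T+1})
\end{equation}
for some column~$\bh$ of polynomials of degree at most~$\Delta$ in~$t$.

The necessity of the criterion is proved in three steps.
\begin{enumerate}
\item The denominator of a rational core is a product of binomials.
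\item No pole cancels along certain explicit curves.
\item The denominator has degree at most~$\Delta$.
\end{enumerate}
In these three steps (Sections~\ref{s.bin} to~\ref{s.deg}), \emph{$F$ is assumed
to be rational and non-zero}. We write $\bF=\bP/Q$, where $Q\in\Q[x]$ is the
least common denominator of the~$F_i$, normalised by $Q(0)=1$.

\subsection{The denominator is a product of binomials}\label{s.bin}

Let $\Tor=(\C\setminus\{0\})^d$ and let $\Phi\colon\Tor\to\Tor$ be the map
$x\mapsto x^b$. It is a finite unramified covering, and it maps irreducible
hypersurfaces onto irreducible hypersurfaces. For a rational series~$G$ and an
irreducible hypersurface~$C$ of~$\Tor$, let $\pol_CG$ be the order of the pole
of~$G$ along~$C$, or~$0$ if there is none.

\begin{lemma}\label{l.pol}
For every rational series~$G$, every digit vector~$a$ and every irreducible
hypersurface~$C'$ of~$\Tor$,
\[
\pol_{C'}\Lambda_{b,a}G\leq\max\{\pol_CG\mid\Phi(C)=C'\}.
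\]
\end{lemma}

\begin{proof}
Choose $C$ with $\Phi(C)=C'$, and take $N=b$ and $r=a$ in~\eqref{q.ave}. As
$\Phi$ is unramified, the left-hand side has pole order
$\pol_{C'}\Lambda_{b,a}G$ along~$C$. The term $G(\omega x)$ has pole order
$\pol_{\omega C}G$ along~$C$, and $\Phi(\omega C)=C'$.
\end{proof}

The irreducible components of $\{x\in\Tor\mid Q(x)=0\}$ are called the
\emph{polar components}. Since $Q(0)=1$, they correspond to the irreducible
factors of~$Q$ over~$\C$.

\begin{proposition}\label{p.bin}
The map $\Phi$ permutes the polar components, and
\[
Q=\prod_C\,(1-\zeta_Cx^{v_C})^{e_C},
\]
where $C$ ranges over the polar components, $v_C\in\N^d$ is primitive, and
$\zeta_C$ is a root of unity of order coprime with~$b$. Moreover, the entries
of~$\bP$ have total degree at most $\deg Q$.
\end{proposition}

For $d=1$, it is shown in~\cite{AS} that the poles of a rational $b$-regular
series are roots of unity. That a hypersurface invariant under a power map has
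the above form is a classical fact on tori; we include the short argument.

\begin{proof}
By~\eqref{q.mahler}, $Q(x)$ divides $Q(x^b)$, so $\Phi$ maps polar components to
polar components. By~\eqref{q.core} and Lemma~\ref{l.pol}, every polar
component is the image of a polar component. Hence $\Phi$ permutes them.

Let $\pi$ be an irreducible factor of~$Q$ over~$\C$, with $\pi(0)=1$. There are
arbitrarily large powers~$N$ of~$b$ such that $\pi(x)$ divides $\pi(x^N)$. Then
$\pi(\omega x)$ divides $\pi(x^N)$ for every tuple~$\omega$ of $N$-th roots of
unity. These divisors are irreducible, with constant term~1 and the same
degree as~$\pi$, so at most~$N$ of them are distinct.

Suppose that two exponents $u,u'$ of~$\pi$ are linearly independent, and let
$D\neq0$ be one of their $2\times2$ minors. Letting only the two corresponding
coordinates of~$\omega$ vary, we see that $(\omega^u,\omega^{u'})$ takes at least
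$N^2/|D|$ values. This is a contradiction for $N>|D|$. Thus $\pi$ is a polynomial
in~$x^v$ for some primitive $v\in\N^d$. Being irreducible, it equals
$1-\zeta x^v$. As it divides $1-\zeta x^{Nv}$, we have $\zeta^{N-1}=1$.

Finally, define the degree of a rational function as the total degree of its
numerator minus that of its denominator. By~\eqref{q.ave},
$b\deg\Lambda_{b,a}G\leq\deg G$. By~\eqref{q.core}, the largest degree~$m$ of an
element of~$K$ satisfies $m\leq m/b$, so $m\leq0$.
\end{proof}

\subsection{No pole cancels along curves through the primes}

Let $\bp=(p_1,\ldots,p_d)$ be the vector of the first $d$ primes. As in sparse
interpolation~\cite{BT}, its interest is that the number~$\bp^u$
determines~$u$, even for $u\in\Q^d$. For $k\in\{1,\ldots,b\}^d$, let
\[
\gamma_k(t)=(p_1t^{k_1},\ldots,p_dt^{k_d}).
\]
The curve $\gamma_k$ meets the polar component~$C$ at $t=1/\alpha$, where
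$\alpha$ is any of the $k\cdot v_C$ solutions of
\begin{equation}\label{q.alpha}
\alpha^{k\cdot v_C}=\zeta_C\,\bp^{v_C}.
\end{equation}
The modulus of~$\alpha$ determines $v_C/(k\cdot v_C)$, hence~$v_C$. Then
$\alpha$ determines~$\zeta_C$. So each point of the curve lies on at most one
polar component.

\begin{lemma}\label{l.curve}
The least common denominator of the entries of $\bF(\gamma_k(t))$ is
$Q(\gamma_k(t))$.
\end{lemma}

\begin{proof}
It is enough to show that $\bP(z)\neq0$ whenever $z\in\Tor$ lies on exactly one
polar component~$C$. Suppose that $\bP(z)=0$. Let $N$ be a large power of~$b$
such that $\zeta_{C'}^N=\zeta_{C'}$ for all polar components~$C'$. Then
\[
\bP(x)\,\prod_{C'}\left(\frac{1-(\zeta_{C'}x^{v_{C'}})^N}
{1-\zeta_{C'}x^{v_{C'}}}\right)^{e_{C'}}=M_N(x)\,\bP(x^N),
\]
and each fraction is a polynomial. Evaluate this identity at a point $z'\in C$
such that $z'^N=z$. The fraction indexed by~$C$ takes the value~$N$. Every other
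one has the non-zero numerator $1-\zeta_{C'}z^{v_{C'}}$. Hence $\bP(z')=0$.

Since $v_C$ is primitive, a monomial change of coordinates turns~$C$ into
$\{1/\zeta_C\}\times(\C\setminus\{0\})^{d-1}$. The points~$z'$ then form a grid
with $N$ values in each of the last $d-1$ coordinates. For $N$ large enough,
this forces $\bP$ to vanish on~$C$, contrary to the minimality of~$Q$.
\end{proof}

\subsection{The denominator has small degree}\label{s.deg}

\begin{proposition}\label{p.deg}
The total degree of~$Q$ is at most~$\Delta$.
\end{proposition}

\begin{proof}
Fix $k\in\{1,\ldots,b\}^d$, and let $N$ be a power of~$b$ larger than the degree
of $Q(\gamma_k(t))$. Let $V$ be the complex span of the sections
$\Lambda_{N,r}G_i$, for $0\leq r<N$, of the one-variable series
$G_i(t)=F_i(\gamma_k(t))$. We estimate $\dim V$ in two ways.

Let $G'_i(t)=F_i(p_1^Nt^{k_1},\ldots,p_d^Nt^{k_d})$. The identity
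$\bF(x)=M_N(x)\bF(x^N)$ expresses each $G_i(t)$ as a combination of the series
$G'_{i'}(t^N)$, with polynomial coefficients of degree less than $N|k|$. Hence
$V$ is contained in the span of the $t^jG'_{i'}(t)$ with $0\leq j<|k|$, and
\[
\dim V\leq n|k|\leq nbd.
\]

For the lower bound, we identify sequences that agree from some point on. Let
$E$ be the space of solutions of the linear recurrence given by
$Q(\gamma_k(t))$. It has a basis made of the sequences $m\mapsto m^j\alpha^m$,
where $\alpha$ satisfies~\eqref{q.alpha} for some~$C$ and $0\leq j<e_C$. The
shift-stable subspaces of~$E$ correspond to the divisors of $Q(\gamma_k(t))$.
By Lemma~\ref{l.curve}, the shifts of the coefficient sequences of the~$G_i$
therefore span~$E$, and the shifts by $r<N$ suffice. So the image of~$V$ under
our identification is the span of the sequences $m\mapsto m^j\alpha^{Nm}$.

Call $C$ \emph{good} if $k\cdot v_C$ is coprime with~$b$. Let $\alpha,\alpha'$
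come from good components $C,C'$, with $\alpha^N=\alpha'^N$. They have the same
modulus, so $v_C=v_{C'}$ and $(\alpha/\alpha')^{k\cdot v_C}=\zeta_C/\zeta_{C'}$.
The order of $\alpha/\alpha'$ is then coprime with~$b$. It also divides~$N$, so
$\alpha=\alpha'$. Counting independent sequences, we get
\[
\sum_{C\text{ good}}e_C\,|v_C|\;\leq\sum_{C\text{ good}}e_C\,(k\cdot v_C)
\;\leq\;\dim V\;\leq\;nbd.
\]

Since $v_C$ is primitive, $k\cdot v_C\equiv1\pmod b$ for a proportion~$1/b$ of
the vectors~$k$. Averaging the inequality over~$k$ gives
$\frac1b\deg Q=\frac1b\sum_Ce_C|v_C|\leq nbd$.
\end{proof}

\subsection{The rank criterion characterises rational series}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
The case $F=0$ is trivial. If $F$ is rational and non-zero, then
$q(t)=Q(ty)$ and $\bh(t)=\bP(ty)$ satisfy~\eqref{q.pade}, by
Propositions~\ref{p.bin} and~\ref{p.deg}.

Conversely, let $q\neq0$ and $\bh$ satisfy~\eqref{q.pade}. Clearing
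denominators, we may take their coefficients in~$\Q[y]$. Denote by a star the
endomorphism $t\mapsto t^b$, $y\mapsto y^b$ of the field $\Q(y)((t))$; it
multiplies valuations in~$t$ by~$b$. Equation~\eqref{q.mahler} reads
$\bF(ty)=M(ty)\,\bF(ty)^*$. Together with~\eqref{q.pade}, it gives
\[
q^*\,\bh-q\,M(ty)\,\bh^*=O(t^{T+1}).
\]
The left-hand side has degree at most $(b+1)\Delta+d(b-1)\leq T$ in~$t$, so it is
zero. The column $\mathbf{D}=\bF(ty)-\bh/q$ therefore satisfies
$\mathbf{D}=M(ty)\,\mathbf{D}^*$. If $\mathbf{D}$ were non-zero, its
valuation~$m$ would satisfy $m\geq bm$, whereas $m\geq T+1-\Delta>0$
by~\eqref{q.pade}. Thus $q\,\bF(ty)=\bh$.

Give the monomial $t^jy^u$ the weight $j-|u|$. All monomials of $\bF(ty)$ have
weight~$0$, so the last identity still holds when $q$ and~$\bh$ are replaced by
their parts of a given weight. Choose a weight that occurs in~$q$, and set
$t=1$. This yields a non-zero polynomial in~$y$ whose product with $\bF(y)$ is a
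column of polynomials.
\end{proof}

The link with logic is provided by the following result.

\begin{theorem}[Woods~\cite{Woo}]\label{t.woods}
A set $X\subseteq\N^d$ is Presburger if, and only if, $\sum_{u\in X}x^u$ is the
quotient of a polynomial of $\Q[x]$ by a product of binomials $1-x^w$, with
$w\in\N^d\setminus\{0\}$.
\end{theorem}

\begin{proposition}\label{p.pres}
A $b$-recognisable set $X\subseteq\N^d$ is Presburger if, and only if, its
series $F=\sum_{u\in X}x^u$ is rational.
\end{proposition}

\begin{proof}
Suppose that $F$ is rational and non-zero. By~\eqref{q.sum} with $N=b^n$, the
product $Q(x^N)F(x)$ is a polynomial. By Proposition~\ref{p.bin}, $Q(x^N)$
divides a product of binomials $1-x^w$. Both directions now follow from
Theorem~\ref{t.woods}.
\end{proof}

\section{The decision procedures}\label{s.alg}

We now prove Theorem~\ref{t.rat}. Theorem~\ref{t.main} follows from it and from
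Proposition~\ref{p.pres}.

Both procedures evaluate $\Hc$ at a single point $y\in\N^d$. If
$b^j\leq T<b^{j+1}$, then~\eqref{q.mahler} gives
\[
\bF(ty)=M(ty)\,M(t^by^b)\cdots M(t^{b^j}y^{b^j})\,R\nu+O(t^{T+1}).
\]
So the rational matrix $\Hc(y)$ and its kernel are computed in time polynomial
in the size of the automaton, in~$d$, and in the bit length of~$y$.

\subsection{The randomised procedure}

Draw $y$ uniformly in $\{1,\ldots,2(\Delta+1)T\}^d$, and accept if $\Hc(y)$ has a
non-zero kernel.

By Theorem~\ref{t.crit}, a rational series is always accepted. If $F$ is not
rational, some minor of order $\Delta+1$ of~$\Hc$ is a non-zero polynomial, of
degree at most $(\Delta+1)T$. By the Schwartz--Zippel lemma~\cite{Sch}, it
vanishes at~$y$ with probability at most~$1/2$. This proves bound~(ii).

\subsection{The deterministic procedure}

Evaluating $\Hc$ on a whole grid would take time $\Delta^{\Theta(d)}$, which is
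not polynomial in~$n$ and~$b^d$. We use instead the point~$\bp$ to find out what
the poles must be, and then check that nothing is left once they are removed.

\paragraph*{Analysis: listing the candidate poles}
If $\Hc(\bp)$ has a zero kernel, reject; this is correct by
Theorem~\ref{t.crit}. Otherwise, let $q\in\Q[t]$ be a non-zero element of the
kernel, and let $B=2\Delta^2$. For each $\ell\in\{1,\ldots,B\}$, compute by a
resultant the polynomial $\prod_\tau(1-z\tau^\ell)\in\Q[z]$, where $\tau$ ranges
over the roots of~$q$ with multiplicity. Find its integer roots. For each one
of the form~$\bp^w$ with $w\in\N^d$ and $|w|=\ell$, put~$w$ in a
list~$\mathcal{L}$. This takes polynomial time, and $\mathcal{L}$ has at most
$B\Delta$ elements.

\begin{lemma}\label{l.list}
If $F$ is rational and non-zero, then for every polar component~$C$ there is
$w\in\mathcal{L}$ such that $x^w=1$ on~$C$.
\end{lemma}

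\begin{proof}
By~\eqref{q.pade} at $y=\bp$, we have
$q(t)\bP(t\bp)-Q(t\bp)\bh(t)=O(t^{T+1})$. The left-hand side has degree at most
$2\Delta\leq T$, so it is zero, and $q(t)\bF(t\bp)=\bh(t)$. By
Lemma~\ref{l.curve} with $k=(1,\ldots,1)$, the polynomial $Q(t\bp)$ divides~$q$.

Let $m$ be the order of~$\zeta_C$, and $w=m\,v_C$. Then $x^w=1$ on~$C$. Since
$Q$ has rational coefficients, it is divisible by all $\varphi(m)$ conjugates of
$1-\zeta_Cx^{v_C}$, where $\varphi$ is Euler's function. Hence
$\varphi(m)|v_C|\leq\Delta$. The inequality $m\leq2\varphi(m)^2$ gives
$|w|\leq B$. Finally, any $\tau$ such that $\tau\bp\in C$ is a root of~$q$ and
satisfies $\bp^w\tau^{|w|}=1$. So $w\in\mathcal{L}$.
\end{proof}

\paragraph*{Synthesis: removing the poles one at a time}
The product of the binomials $1-x^w$ may have too many monomials to be
expanded. We multiply by one of them at a time, and take sections in between to
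bring the exponents back to $\{0,1\}^d$.

Let $N$ be the least power of~$b$ larger than~$B$. Start with $U=K$. For each
$w\in\mathcal{L}$, perform $\Delta$ times the assignment
\begin{equation}\label{q.step}
U\;\longleftarrow\;\Lambda_N\bigl((1-x^w)\,U\bigr).
\end{equation}
Accept if the final space~$U$ consists of polynomials.

\begin{proposition}
The procedure accepts if, and only if, $F$ is rational.
\end{proposition}

\begin{proof}
If the right-hand side of~\eqref{q.step} consists of rational series, then so
does $(1-x^w)U$, by~\eqref{q.sum}, and so does~$U$. Hence, if the procedure
accepts, all elements of~$K$ are rational.

Conversely, let $F$ be rational; we may assume that it is non-zero. Recall that
$\Phi$ permutes the polar components. By Lemma~\ref{l.pol}, the poles in~$\Tor$
of the elements of~$U$ lie on polar components at every stage. For a
cycle~$\Gamma$ of the permutation, let $e_\Gamma(U)$ be the largest value of
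$\pol_CG$ for $C\in\Gamma$ and $G\in U$. Initially, $e_\Gamma(U)\leq\Delta$. This
number increases neither under multiplication by a polynomial nor, by
Lemma~\ref{l.pol} again, under~$\Lambda_b$.

By Lemma~\ref{l.list}, some $w\in\mathcal{L}$ satisfies $x^w=1$ on one component
of~$\Gamma$, hence on its images under~$\Phi$, that is, on all components
of~$\Gamma$. Each of the $\Delta$ multiplications by $1-x^w$ lowers $e_\Gamma(U)$,
unless it is already zero. In the end, the elements of~$U$ have no pole
in~$\Tor$. Their reduced denominators are thus monomials with a non-zero constant
term, that is, constants.
\end{proof}

\begin{proposition}
The procedure runs in time polynomial in the size of the automaton and
in~$b^d$.
\end{proposition}

\begin{proof}
We represent series by formal sums $\sum_ux^u[\rho_u]$ with $\rho_u\in Y_n$.
Sections act on them by the rule
\[
\Lambda_{b,a}\bigl(x^u[\rho]\bigr)=x^{u'}[\rho\,\mu(a')],
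\quad\text{where}\quad u'=\Bigl\lceil\frac{u-a}{b}\Bigr\rceil
\quad\text{and}\quad a'=a-u+bu'\in A_b^d,
\]
rounding being componentwise. If $u\in w+\{0,1\}^d$, then
$u'\in\lfloor w/b\rfloor+\{0,1\}^d$.

Suppose that $U$ is given by formal sums with exponents in $\{0,1\}^d$, as it is
initially. After multiplication by $1-x^w$ and $j$ applications
of~$\Lambda_b$, all exponents lie in
\[
\{0,1\}^d\;\cup\;\bigl(\lfloor w/b^j\rfloor+\{0,1\}^d\bigr).
\]
When $b^j=N$, they are back in $\{0,1\}^d$. The formal sums therefore live, at
each moment, in a space of dimension at most $2^{d+1}n$. To apply~$\Lambda_b$, we
compute the $b^d$ images of each generator and keep a maximal independent
subfamily of these formal sums. Every vector kept is obtained from a row
of~$R$ by polynomially many linear maps, whose entries are $0$, $\pm1$ or
entries of the matrices~$\mu(a')$. So bit lengths remain polynomial.

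It remains to carry out the final test. The space~$U$ is contained in the
span~$K^+$ of the series $x^uF_i$ with $u\in\{0,1\}^d$. This span is stable under
the $\Lambda_{b,a}$ and has dimension at most $D=2^dn$. Let $\Pi$ be the space of
polynomials in~$K^+$. The spaces $\Lambda_{b^j}\Pi$ decrease, are stationary
from $j=D$ on, and consist of constants for large~$j$. Together
with~\eqref{q.sum}, this shows that $U\subseteq\Pi$ if, and only if,
$\Lambda_{b^D}U$ consists of constants. We compute generators of
$\Lambda_{b^D}U$ as above. By the same rule, each generator~$G$ is the series of
an explicit weighted automaton over~$A_b^d$ with at most $D$ states. Whether
$G=G(0)$ is then an instance of the equivalence of $\Q$-automata, which is
decided in polynomial time by Gaussian elimination (\textit{cf.}~\cite{Sak}).
\end{proof}

This proves bound~(i), and completes the proofs of Theorems~\ref{t.rat}
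and~\ref{t.main}.

\section{Conclusion and future work}

Ultimate periodicity, and Presburger definability in any dimension, are
tractable as soon as the characteristic function of the set has a small linear
representation. Neither determinism nor a particular order of digits is
required.

Two points are left open. First, when digit vectors are read one component at a
time, we reach a time polynomial in~$d$ only with randomisation, whereas
Leroux's algorithm for DFA's is deterministic. Our analysis phase is already
deterministic and polynomial in~$d$; the exponential factor comes from the
verification alone.

Second, Leroux also builds a Presburger formula for the accepted set in
polynomial time. Our procedures produce no formula, and we do not know whether
one of polynomial size always exists when the automaton is unambiguous and $d$
is part of the input.

\begin{thebibliography}{99}

\bibitem{AS}
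J.-P. Allouche and J.~Shallit.
The ring of $k$-regular sequences.
\emph{Theoret. Comput. Sci.}, 98:163--197, 1992.

\bibitem{BC}
J.~P. Bell and M.~Coons.
Transcendence tests for Mahler functions.
\emph{Proc. Amer. Math. Soc.}, 145:1061--1070, 2017.

\bibitem{BT}
M.~Ben-Or and P.~Tiwari.
A deterministic algorithm for sparse multivariate polynomial interpolation.
In \emph{STOC 1988}, pages 301--309.

\bibitem{BMMR}
B.~Boigelot, I.~Mainz, V.~Marsault, and M.~Rigo.
An efficient algorithm to decide periodicity of $b$-recognisable sets using
MSDF convention.
In \emph{ICALP 2017}. arXiv:1702.03715.

\bibitem{CDDM}
F.~Chyzak, T.~Dreyfus, P.~Dumas, and M.~Mezzarobba.
Computing solutions of linear Mahler equations.
\emph{Math. Comp.}, 87:2977--3021, 2018.

\bibitem{Cob}
A.~Cobham.
On the base-dependence of sets of numbers recognizable by finite automata.
\emph{Math. Systems Theory}, 3:186--192, 1969.

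\bibitem{Hon}
J.~Honkala.
A decision method for the recognizability of sets defined by number systems.
\emph{RAIRO Theor. Informatics and Appl.}, 20:395--403, 1986.

\bibitem{Ler}
J.~Leroux.
A polynomial time Presburger criterion and synthesis for number decision
diagrams.
In \emph{LICS 2005}, pages 147--156. Long version: arXiv:cs/0612037.

\bibitem{Leu}
H.~Leung.
Descriptional complexity of NFA of different ambiguity.
\emph{Internat. J. Found. Comput. Sci.}, 16:975--984, 2005.

\bibitem{Mar}
V.~Marsault.
An efficient algorithm to decide periodicity of $b$-recognisable sets using
LSDF convention.
\emph{Log. Methods Comput. Sci.}, 15(3), 2019.

\bibitem{MS}
V.~Marsault and J.~Sakarovitch.
Ultimate periodicity of $b$-recognisable sets: a quasilinear procedure.
In \emph{DLT 2013}. arXiv:1301.2691.

\bibitem{MSt}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires
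exponential space.
In \emph{13th Symp. on Switching and Automata Theory}, pages 125--129, 1972.

\bibitem{Muc}
A.~Muchnik.
The definable criterion for definability in Presburger arithmetic and its
applications.
\emph{Theoret. Comput. Sci.}, 290:1433--1444, 2003.

\bibitem{Sak}
J.~Sakarovitch.
\emph{Elements of Automata Theory}.
Cambridge University Press, 2009.

\bibitem{Sch}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27:701--717, 1980.

\bibitem{SH}
R.~E. Stearns and H.~B. Hunt~III.
On the equivalence and containment problems for unambiguous regular
expressions, regular grammars and finite automata.
\emph{SIAM J. Comput.}, 14:598--611, 1985.

\bibitem{Woo}
K.~Woods.
Presburger arithmetic, rational generating functions, and quasi-polynomials.
\emph{J. Symbolic Logic}, 80:433--449, 2015.

\end{thebibliography}

\end{document}
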